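\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\poly}{\mathrm{poly}}

\title{Polynomial-Time Algorithms for Multiobjective Hypergraph Min-Cut\\ and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the multiobjective minimum cut problem in hypergraphs, where each hyperedge has $t$ costs and the largest of the $t$ costs of a cut is to be minimized, in deterministic $n^{O(t)}p$ time. Here $n$ is the number of vertices and $p$ is the total size of the hyperedges. The best earlier exact algorithms were randomized and took quasi-polynomial time (Chandrasekaran, Chekuri, and Zhu 2026), and polynomial solvability was open even for $t=2$.

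The algorithm applies to any $t$ symmetric submodular functions given by evaluation oracles. It lists all \emph{cores}, the cuts whose every nonempty proper subset is more expensive in some objective. We prove that there are only $n^{O(t)}$ cores. They yield the whole Pareto front, also under an arbitrary hereditary constraint on the cut. Up to the constant in the exponent, the resulting bound on the size of the front is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H=(V,E)$ be a hypergraph with $n\ge 2$ vertices, size $p=\sum_{e\in E}|e|$, and cost functions $c_1,\ldots,c_t:E\to\R_{\ge0}$. A \emph{cut} is a nonempty proper subset $U$ of $V$, and $\delta(U)$ is the set of hyperedges that meet both $U$ and $V\setminus U$. The \emph{multiobjective min-cut} problem asks for a cut minimizing $\max_i c_i(\delta(U))$. More generally, one may ask for the \emph{Pareto front}, the set of coordinatewise minimal vectors among the cost vectors of all cuts.

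For graphs, Armon and Zwick~\cite{AZ06} showed that multiobjective min-cut is polynomial for fixed $t$ and NP-hard when $t$ is part of the input. It matters that the cut is global: if two given terminals must be separated, two objectives already make the problem NP-hard~\cite{PY00}. Aissi, Mahjoub, McCormick, and Queyranne~\cite{AMMQ15} proved strongly polynomial bounds for multiobjective and parametric cuts in graphs and in hypergraphs of fixed rank. Random contraction algorithms followed, by Karger~\cite{Kar16}, by Aissi, Mahjoub, and Ravi~\cite{AMR17}, and by Beideman, Chandrasekaran, and Xu~\cite{BCX23}. The last of these bounds the number of Pareto-optimal cuts by a polynomial whenever $t$ and the rank are both fixed. For unbounded rank, Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26} recently gave a randomized PTAS and two randomized quasi-polynomial exact algorithms for fixed $t$. They point out that the complexity of the problem is open even for $t=2$.

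The natural setting for global cut problems is that of symmetric submodular functions, of which hypergraph cut functions are a special case. With one objective, this setting is well understood. Queyranne~\cite{Que98} gave a combinatorial algorithm for finding a minimum cut, and Goemans and Soto~\cite{GS13} extended it to hereditary constraints. Nagamochi~\cite{Nag10} showed how to compute all \emph{extreme sets}, the cuts that are strictly cheaper than each of their nonempty proper subsets. These sets, which go back to Watanabe and Nakamura~\cite{WN87}, form a laminar family. We know of no earlier exact polynomial-time algorithm for two or more such functions.

\subsection{Our Results}

Our first result extends the computation of extreme sets to several objectives. Let $f_1,\ldots,f_t$ be symmetric submodular functions on $V$. We call a cut $U$ a \emph{core} if every nonempty $Y\subsetneq U$ has $f_i(Y)>f_i(U)$ for at least one $i$, which may depend on $Y$. For $t\ge2$, cores can cross each other. Nevertheless, there are few of them.

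\begin{restatable}{theorem}{coreThm}\label{thm:cores}
Any $t$ symmetric submodular functions on a set of $n\ge2$ elements have $n^{O(t)}$ cores. Given evaluation oracles for the functions, a deterministic algorithm lists all cores using $n^{O(t)}$ arithmetic operations and oracle calls.
\end{restatable}

Every cut contains a core that is at least as good in all objectives. This gives our second result. A family of sets is \emph{hereditary} if it is closed under taking subsets.

\begin{restatable}{theorem}{paretoThm}\label{thm:pareto}
Let $f_1,\ldots,f_t$ be symmetric submodular functions on $n\ge2$ elements, and let $\cI$ be a hereditary family, all given by oracles. The Pareto front of the cuts in $\cI$ has $n^{O(t)}$ points. A deterministic algorithm finds these points, with a cut for each, using $n^{O(t)}$ arithmetic operations and oracle calls. In particular, multiobjective min-cut in hypergraphs of arbitrary rank is solvable in deterministic $n^{O(t)}p$ time.
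\end{restatable}

This answers the question of~\cite{CCZ26} for every fixed $t$, with a running time that does not depend on the magnitude of the costs. The exponent must grow linearly with $t$, because the Pareto front of a graph can have $(n/t)^{t-1}$ points (Section~\ref{sec:lower}). The constant in our exponent is large, and we make no claim to improve the known bounds for graphs.

\subsection{Our Techniques}

In a graph, a Pareto-optimal cut is a $t$-approximate minimum cut for a suitable weighted sum of the objectives, and one can list all approximate minimum cuts. This route is closed in hypergraphs. Adding one heavy hyperedge that contains every vertex makes all cuts nearly minimum, while it only translates the Pareto front.

We instead use contraction, in a way that resembles the plan that Cen, Fleischmann, Li, Li, and Panigrahi~\cite{CFL25} used to compute the cut hierarchy of a graph. They work from the bottom of the hierarchy. A \emph{dense core} is a set that compares favorably with its subsets and supersets, and an exchange argument shows that a minimum ratio cut never splits a proper dense core. Such a set is therefore a star at the bottom of the hierarchy and can be contracted. The search for it involves guessing, and its cost is charged to the number of vertices that disappear. Our argument has analogues of both the contraction of stars and this accounting. Our cores and our hierarchy are different from theirs, so their theorems are not invoked directly.

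Suppose we are looking for a core $U$. A vertex that is no more expensive than $U$ in every objective must lie outside $U$, unless $U$ is that vertex, and all such vertices can be merged. Every other vertex is \emph{heavy} for some objective $f$, meaning that $f(\{v\})>f(U)$. Sorting vertices by the budget that they violate is a device from the contraction algorithms of~\cite{AMR17,BCX23}. Those algorithms go on to contract a random edge. We have only an oracle, so we must find the pairs to contract in another way.

The hierarchy we use is a rooted Gomory--Hu tree of $f$. Each subtree is at most as expensive as any of its subsets that contain its top vertex. Unlike a dense core, a subtree can be split by $U$, but we can say exactly what bounds the damage. Contract the stars of the tree from the leaves upward, each time moving the children to the side of their parent. Every such move lowers the cost of the cut, by an amount that can be divided in advance among the tree edges of the star. The edges below a vertex $v$ receive a total weight of $f(\{v\})-\lambda_v$, where $\lambda_v$ is the cost of the subtree of $v$.

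Now let $\mu$ be a threshold. If $U$ splits no tree edge of value at least $\mu$, then those edges can be contracted. If it splits one, then contractions away from that edge cannot take the cost of the cut below $\mu$. So the edges that $U$ splits there have total weight at most $f(U)-\mu$. On the other hand, \emph{each} heavy vertex with $\lambda_v\le\mu$ has more than this weight below it. If every such vertex picks a child with probability proportional to weight, the expected number of picks that cross $U$ is less than one. Only differences of costs enter this argument, so a heavy spanning hyperedge has no effect on it.

After derandomization, $2^{O(t)}$ guesses suffice to contract a constant fraction of the vertices without crossing $U$. There are $O(\log n)$ rounds, which gives the bound $n^{O(t)}$.

\smallskip\noindent{\bf Roadmap.}
Section~\ref{sec:structure} bounds the weight of the Gomory--Hu edges that a cut can split. Section~\ref{sec:algorithm} builds the algorithm for listing cores on this bound. Section~\ref{sec:pareto} derives the results on multiobjective cuts, and Section~\ref{sec:lower} shows that the Pareto front can be large. Appendix~\ref{sec:gh} recalls the construction of Gomory--Hu trees for symmetric submodular functions.

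\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation for Cuts and Contraction}

A function $f:2^V\to\R$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq V$. It is \emph{symmetric} if $f(X)=f(V\setminus X)$ for all $X$. We write $f(v)$ for $f(\{v\})$ and $[k]$ for $\{1,\ldots,k\}$. For weights $y$ on a ground set, $y(D)$ is the total weight of $D$. Running times count arithmetic operations, comparisons, and oracle calls.

\begin{fact}[\cite{Sch00,IFF01}]\label{fact:sfm}
Given an evaluation oracle for a submodular function on $n$ elements, and disjoint sets $A$ and $B$, a minimizer among the sets that contain $A$ and avoid $B$ can be found in deterministic $\poly(n)$ time.
\end{fact}

The \emph{sides} of a set $U$ are $U$ and $V\setminus U$. We say that $U$ \emph{splits} a set, or a pair of vertices, if both sides meet it. It \emph{respects} a collection of sets or pairs if it splits none of them.

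Let $\cP$ be a partition of $V$. \emph{Contracting} $\cP$ replaces $f$ by the function $f/\cP$ on the ground set $\cP$, which maps a collection of blocks to the value of $f$ on their union. Contraction preserves symmetry and submodularity. A set $U$ that respects $\cP$ corresponds to a set $U/\cP$ of blocks.

\subsection{Cores}

Fix symmetric submodular functions $f_1,\ldots,f_t$ on $V$, and write $\f(U)=(f_1(U),\ldots,f_t(U))$. Inequalities between vectors are coordinatewise.

\begin{defn}
A cut $U$ is a \emph{core} if there is no nonempty $Y\subsetneq U$ with $\f(Y)\le\f(U)$.
\end{defn}

\begin{fact}\label{fact:core-exists}
Every cut $U$ contains a core $Y$ with $\f(Y)\le\f(U)$.
\end{fact}
\begin{proof}
Among the nonempty sets $Y\subseteq U$ with $\f(Y)\le\f(U)$, take one of minimum size.
\end{proof}

\subsection{Gomory--Hu Trees}

Let $f$ be a single symmetric submodular function. For distinct vertices $a,b$, let $\lambda(a,b)$ be the minimum of $f$ over the sets that contain $a$ but not $b$. A set attaining this value is a \emph{minimum $(a,b)$-cut}. By symmetry, every set that splits $\{a,b\}$ has value at least $\lambda(a,b)$. The following uncrossing inequality is standard.

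\begin{fact}\label{fact:uncross}
If $X$ is a minimum $(a,b)$-cut and $S$ is any set containing $a$, then
\[
f(S)-f(S\cup X)\ \ge\ f(S\cap X)-f(X)\ \ge\ 0 .
\]
\end{fact}
\begin{proof}
The first inequality is submodularity. The second holds because $S\cap X$ contains $a$ but not $b$.
\end{proof}

A \emph{Gomory--Hu tree} of $f$ is a tree $T$ on $V$ such that, for each edge $ab$ of $T$, the component of $T-ab$ containing $a$ is a minimum $(a,b)$-cut. The construction of Gomory and Hu~\cite{GH61} is known to apply to all symmetric submodular functions~\cite{GR95,Que98}. Appendix~\ref{sec:gh} contains a proof.

\begin{lemma}\label{lem:gh}
Every symmetric submodular function on $n$ elements has a Gomory--Hu tree, and one can be found in deterministic $\poly(n)$ time.
\end{lemma}

\section{Structure of Cuts in a Gomory--Hu Tree}\label{sec:structure}

In this section, $f$ is a symmetric submodular function and $T$ is a Gomory--Hu tree of $f$, rooted at an arbitrary vertex $r$. For $v\ne r$, let $\pa(v)$ be the parent of $v$, let $\ch(v)$ be its set of children, and let $X_v$ consist of $v$ and all its descendants. Thus $X_v$ is a minimum $(v,\pa(v))$-cut. Its value is denoted by $\lambda_v=f(X_v)$. We first put weights on the tree edges, and then bound the weight that a cut can split.

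\subsection{Stars and Their Weights}

The \emph{star} of a vertex $v\ne r$ consists of $v$ and its children. For $D\subseteq\ch(v)$, define
\[
h_v(D)=f\Big(X_v\setminus\bigcup_{c\in D}X_c\Big)-f(X_v).
\]
This is the extra cost of detaching the subtrees of the children in $D$. The sets $X_c$ are disjoint, so $h_v$ is submodular. The set in the first term contains $v$ but not $\pa(v)$, so $h_v\ge0$. Also,
\[
h_v(\emptyset)=0\qquad\text{and}\qquad h_v(\ch(v))=f(v)-\lambda_v .
\]
We divide the last quantity among the children by the greedy rule of Edmonds~\cite{Edm70}.

\begin{lemma}\label{lem:weights}
For each $v\ne r$, one can compute in $\poly(n)$ time weights $y_c\ge0$, $c\in\ch(v)$, such that
\[
y(\ch(v))=f(v)-\lambda_v\qquad\text{and}\qquad y(D)\le h_v(D)\quad\text{for all }D\subseteq\ch(v).
\]
\end{lemma}
\begin{proof}
Let $g(D)=\min\{h_v(D'):D\subseteq D'\subseteq\ch(v)\}$, which can be evaluated by Fact~\ref{fact:sfm}. The function $g$ is nondecreasing and $g\le h_v$. Since $h_v\ge0$, we have $g(\emptyset)=0$, and clearly $g(\ch(v))=f(v)-\lambda_v$. Moreover $g$ is submodular. Indeed, if $D_1'$ and $D_2'$ attain $g(D_1)$ and $g(D_2)$, then their intersection and union are candidates for $g(D_1\cap D_2)$ and $g(D_1\cup D_2)$.

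Order the children as $c_1,\ldots,c_d$, let $C_j=\{c_1,\ldots,c_j\}$, and set $y_{c_j}=g(C_j)-g(C_{j-1})$. These weights are nonnegative and have the required sum. For $c_j\in D$, submodularity gives
\[
y_{c_j}\le g(D\cap C_j)-g(D\cap C_{j-1}).
\]
Summing over $c_j\in D$ gives $y(D)\le g(D)\le h_v(D)$.
\end{proof}

The weights depend only on $f$, $T$, and $r$. They are fixed before any particular cut is considered.

\subsection{A Cut Splits Little Weight}

For a cut $U$ and a vertex $v$, let $D_v(U)$ be the set of children of $v$ that lie on the other side of $U$ from $v$. The next lemma is the main structural statement of the paper.

\begin{lemma}\label{lem:charge}
Let $A\subseteq V\setminus\{r\}$ satisfy $X_v\subseteq A$ for all $v\in A$. If a cut $U$ splits a pair $\{a,b\}$ with $a,b\notin A$, then
\[
\sum_{v\in A}y(D_v(U))\ \le\ f(U)-\lambda(a,b).
\]
\end{lemma}
\begin{proof}
We modify the bipartition $(U,V\setminus U)$ step by step. Process the vertices of $A$ in an order in which every vertex comes after all its descendants. To process $v$, move all of $X_v$ to the side that currently contains $v$.

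Consider the moment just before $v$ is processed. A vertex changes sides only when one of its proper ancestors is processed. Hence $v$ and its children are still on their original sides. Each child $c$ belongs to $A$ and has already been processed, which put all of $X_c$ on the side of $c$. Any vertex processed since then is neither an ancestor nor a descendant of $c$, so $X_c$ has not been touched again. Therefore, if $S$ is the current side containing $v$, then
\[
S\cap X_v=X_v\setminus\bigcup_{c\in D_v(U)}X_c .
\]
Processing $v$ replaces $S$ by $S\cup X_v$. By symmetry, both sides of a bipartition have the same value. By Fact~\ref{fact:uncross} and Lemma~\ref{lem:weights}, this value drops by
\[
f(S)-f(S\cup X_v)\ \ge\ f(S\cap X_v)-f(X_v)\ =\ h_v(D_v(U))\ \ge\ y(D_v(U)).
\]
No vertex outside $A$ is ever moved. So the final bipartition still splits $\{a,b\}$, and its value is at least $\lambda(a,b)$. The total drop is thus at most $f(U)-\lambda(a,b)$.
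\end{proof}

We use the lemma in the following normalized form. When $f(v)>\lambda_v$, put
\begin{equation}\label{eq:pi}
\pi_c=\frac{y_c}{f(v)-\lambda_v}\qquad\text{for }c\in\ch(v).
\end{equation}
By Lemma~\ref{lem:weights}, this is a probability distribution on the children of $v$.

\begin{corollary}\label{cor:mass}
Let $A,U,a,b$ be as in Lemma~\ref{lem:charge}. Suppose that every vertex $v$ of a nonempty set $L\subseteq A$ satisfies $f(v)>f(U)$ and $\lambda_v\le\lambda(a,b)$. Then $f(v)>\lambda_v$ for all $v\in L$, and
\[
\sum_{v\in L}\pi(D_v(U))<1 .
\]
\end{corollary}
\begin{proof}
Let $G=f(U)-\lambda(a,b)\ge0$ and $w=\min_{v\in L}(f(v)-\lambda_v)$. The assumptions give $w>G\ge0$. Since the weights are nonnegative, Lemma~\ref{lem:charge} bounds the sum by $G/w<1$.
\end{proof}

\section{Core Enumeration Algorithm}\label{sec:algorithm}

This section proves Theorem~\ref{thm:cores}, which we restate.

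\coreThm*

\subsection{Contracting and Verifying Cores}

Two simple facts allow us to search for cores in contracted instances, and to discard false candidates afterwards.

\begin{fact}\label{fact:contract}
If a core $U$ respects a partition $\cP$, then $U/\cP$ is a core of $f_1/\cP,\ldots,f_t/\cP$.
\end{fact}
\begin{proof}
The set $U/\cP$ is a cut. Each of its nonempty proper subsets corresponds to a nonempty proper subset of $U$ with the same cost vector.
\end{proof}

\begin{fact}\label{fact:verify}
Let $\cL$ be a list of cuts that includes every core. A cut $U\in\cL$ is a core if and only if no $Y\in\cL$ satisfies $Y\subsetneq U$ and $\f(Y)\le\f(U)$.
\end{fact}
\begin{proof}
A core admits no such $Y$ by definition. If $U$ is not a core, then the core given by Fact~\ref{fact:core-exists} is a proper subset of $U$, and it belongs to $\cL$.
\end{proof}

\subsection{Algorithm Framework}

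Algorithm~\ref{alg:list} records all singletons, asks a subroutine \textsc{Shrink} for several partitions, and recurses on the contraction of each. The guarantee of the subroutine is as follows.

\begin{restatable}[Shrink]{lemma}{shrinkLem}\label{lem:shrink}
Suppose $n\ge128t$. In $2^{O(t)}\poly(n)$ time, Algorithm~\ref{alg:shrink} outputs $2^{O(t)}$ partitions of $V$, each with at least $2$ and at most $(1-\frac1{768})n$ blocks. Every core with at least two elements respects one of these partitions.
\end{restatable}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\textsc{List-Candidates}$(V,\f)$}\label{alg:list}
\lIf{$|V|<128t$}{\Return all cuts of $V$}
$\cL\gets\{\{v\}:v\in V\}$\;
\ForEach{partition $\cP$ output by \textsc{Shrink}$(V,\f)$}{
  \ForEach{set $Y$ returned by \textsc{List-Candidates}$(\cP,\f/\cP)$}{
    Add the union of the blocks in $Y$ to $\cL$\;
  }
}
\Return $\cL$\;
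\end{algorithm}

We first derive the theorem from this lemma, and then describe the subroutines.

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
We show by induction on $|V|$ that Algorithm~\ref{alg:list} returns every core $U$. This is clear if $|V|<128t$ or $|U|=1$. Otherwise, $U$ respects a partition $\cP$ output by \textsc{Shrink}. By Fact~\ref{fact:contract}, $U/\cP$ is a core of the smaller instance, so the recursive call returns it.

The recursion has depth at most $768\ln n$, and each call has $2^{O(t)}$ children. There are therefore $n^{O(t)}$ calls. Each call does $2^{O(t)}\poly(n)$ work of its own and creates at most $\max\{n,2^{128t}\}$ new candidates. Since $n\ge2$, the list has $n^{O(t)}$ members and is built in $n^{O(t)}$ time. Finally, we compare all pairs of candidates and keep exactly the cores, using Fact~\ref{fact:verify}.
\end{proof}

\subsection{The \textsc{Pair} Subroutine}\label{sec:pair}

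This subroutine deals with one objective $f$ and a set $Z$ of vertices that are presumed heavy for it. A \emph{pairing of $Z$} is a set of ordered pairs $(v,u)$, with $v\in Z$ and $u\in V\setminus\{v\}$, whose first coordinates are distinct.

\begin{lemma}[Pair]\label{lem:pair}
Let $f$ be symmetric submodular, let $Z\subseteq V$ have size $z$ equal to a positive multiple of $32$, and let $M\ge16n/z$ be an integer. In $\poly(n,M)$ time, Algorithm~\ref{alg:pair} outputs a sequence of $6M$ pairings of $Z$ with the following property. For every cut $U$ with $f(U)<\min_{v\in Z}f(v)$, at least $M$ entries of the sequence are respected by $U$ and have at least $z/32$ pairs each.
\end{lemma}

To apply Lemma~\ref{lem:charge}, we need a large part of the tree that avoids an unknown edge. The next fact supplies two candidates for it.

\begin{fact}\label{fact:centroid}
Let $T$ be a tree and let $Z$ be a set of $z\ge4$ of its vertices. One can find in polynomial time a vertex $r$, and a division of the components of $T-r$ into two groups, such that the unions $A_1$ and $A_2$ of the groups each contain at least $z/4$ vertices of $Z$.
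\end{fact}
\begin{proof}
Let $r$ be a weighted centroid, so that each component of $T-r$ contains at most $z/2$ vertices of $Z$. If some component contains at least $z/4$ of them, let it be $A_1$. Otherwise, add components to $A_1$ until it first contains at least $z/4$ of them. In both cases $z/4\le|A_1\cap Z|\le z/2$. The remaining components contain at least $z/2-1\ge z/4$ vertices of $Z$.
\end{proof}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\textsc{Pair}$(f,Z,M)$}\label{alg:pair}
Compute a Gomory--Hu tree $T$ of $f$\;
Find $r,A_1,A_2$ by Fact~\ref{fact:centroid}, root $T$ at $r$, and compute the weights $y$ of Lemma~\ref{lem:weights}\;
$Q\gets$ the $z/8$ vertices of $Z\setminus\{r\}$ with the largest values $\lambda_v$\;
Output $2M$ copies of the pairing $\{(v,\pa(v)):v\in Q\}$\;\label{line:parents}
\For{$s=1,2$}{
  $L_s\gets$ any $z/8$ vertices of $(Z\cap A_s)\setminus Q$\;
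  Start an empty sequence of tokens\;
  \ForEach{$v\in L_s$ with $f(v)>\lambda_v$}{
    For each $c\in\ch(v)$, append $\lfloor M\pi_c\rfloor$ tokens labeled $(v,c)$, with $\pi_c$ as in \eqref{eq:pi}\;
  }
  Deal the tokens, in order and cyclically, into $2M$ piles\;
  Output each pile as a pairing\;
}
\end{algorithm}

Ties are broken arbitrarily, here and in Algorithm~\ref{alg:shrink}.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
The sets $L_s$ exist because $|Z\cap A_s|\ge z/4$ and $|Q|=z/8$. The tokens with first coordinate $v$ are consecutive, and there are at most $M$ of them. They therefore land in different piles, so each pile is a pairing. The running time follows from Lemmas~\ref{lem:gh} and~\ref{lem:weights}. (Each floor is at most $M$ and can be found by comparisons.)

Fix a cut $U$ with $f(U)<f(v)$ for all $v\in Z$. If $U$ respects the pairing on Line~\ref{line:parents}, which has $z/8$ pairs, we are done.

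Otherwise, $U$ splits a tree edge $\{a,b\}$ with $a\in Q$ and $b=\pa(a)$. Both ends of this edge lie in $A_1\cup\{r\}$, or both lie in $A_2\cup\{r\}$. Choose $s$ such that $a,b\notin A_s$. The set $A_s$ avoids $r$ and contains all descendants of its members. Every $v\in L_s$ satisfies $f(v)>f(U)$, and the choice of $Q$ gives $\lambda_v\le\lambda_a=\lambda(a,b)$. So Corollary~\ref{cor:mass} applies with $A=A_s$ and $L=L_s$.

First, the corollary shows that every $v\in L_s$ has $f(v)>\lambda_v$, and so takes part in creating tokens. Rounding down loses less than one token for each child, and there are fewer than $n$ children in total. The number of tokens is therefore at least
\[
M\cdot\frac z8-n\ \ge\ M\cdot\frac z{16}.
\]
Since $z/32$ is an integer, each of the $2M$ piles receives at least $z/32$ tokens.

Second, the corollary shows that the number of tokens whose label is split by $U$ is at most
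\[
M\sum_{v\in L_s}\pi(D_v(U))\ <\ M .
\]
Hence more than $M$ of the $2M$ piles contain no such token, and $U$ respects all of these piles.
\end{proof}

\subsection{The \textsc{Shrink} Subroutine}\label{sec:shrink}

The cost vector of the target core is unknown, so we do not know which vertices are heavy. For each objective, however, the heavy vertices come first in the order of decreasing singleton cost. It is enough to guess their number up to a multiple of a block size $\beta=\Theta(n/t)$.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\textsc{Shrink}$(V,\f)$}\label{alg:shrink}
$\beta\gets32\lfloor n/(128t)\rfloor$, \quad $M\gets128t$\;
\ForEach{tuple $(k_1,\ldots,k_t)$ of nonnegative integers with $\beta\sum_ik_i\le n$}{
  $R\gets V$\;
  \For{$i=1,\ldots,t$}{
    $Z_i\gets$ the $k_i\beta$ vertices of $R$ with the largest values $f_i(v)$\;
    $R\gets R\setminus Z_i$\;
    \lIf{$k_i>0$}{$(P_{i,1},\ldots,P_{i,6M})\gets\textsc{Pair}(f_i,Z_i,M)$}
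  }
  For each $i$, let $B_i$ be the $\min\{\beta,|R|\}$ vertices of $R$ with the largest values $f_i(v)$\;
  $N\gets R\setminus(B_1\cup\cdots\cup B_t)$\;
  Form the partition that merges $N$ into one block and leaves all other vertices single\;\label{line:merge}
  \ForEach{$j\in[6M]$ and $I\subseteq\{i:k_i>0\}$}{
    Form the partition into connected components of the graph $\big(V,\bigcup_{i\in I}P_{i,j}\big)$\;\label{line:components}
  }
}
Output the partitions formed that have at least $2$ and at most $(1-\frac1{768})n$ blocks\;
\end{algorithm}

\shrinkLem*

\begin{proof}
Since $n\ge128t$, the block size $\beta$ is a positive multiple of $32$ and satisfies
\[
\frac n{8t}\le\beta\le\frac n{4t}.
\]
Write $z_i=|Z_i|$. If $k_i>0$, then $16n/z_i\le128t=M$, so the call to \textsc{Pair} meets the conditions of Lemma~\ref{lem:pair}. Each tuple has $\sum_ik_i\le8t$, so there are at most $\binom{9t}t\le2^{9t}$ tuples. Each gives at most $1+768t\cdot2^t$ partitions. This proves the bounds on time and output size.

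Let $U$ be a core with $|U|\ge2$. Call a vertex $v$ \emph{$i$-heavy} if $f_i(v)>f_i(U)$. We define one tuple, coordinate by coordinate. If $R$ contains $m_i$ vertices that are $i$-heavy at the start of step $i$, let $k_i=\lfloor m_i/\beta\rfloor$. Then $k_i\beta\le|R|$ at every step, so the algorithm tries this tuple. For this tuple, all vertices of $Z_i$ are $i$-heavy, and fewer than $\beta$ of the $i$-heavy vertices remain in $R$ after step $i$.

A partition respected by the cut $U$ has at least two blocks. So it remains to find one that is respected by $U$ and has few enough blocks. There are two cases.

\smallskip\noindent\emph{Case 1: $\sum_iz_i<n/2$.}
In the final set $R$, the $i$-heavy vertices have larger $f_i$-values than all others, and there are fewer than $\beta$ of them. They all belong to $B_i$. Thus every $v\in N$ satisfies $\f(\{v\})\le\f(U)$. Since $U$ is a core with at least two elements, $v\notin U$. So $U$ respects the partition on Line~\ref{line:merge}. Moreover, $|N|\ge|R|-t\beta>n/4$. The partition has at most $3n/4+1$ blocks, which is at most $(1-\frac1{768})n$ because $n\ge128$.

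\smallskip\noindent\emph{Case 2: $\sum_iz_i\ge n/2$.}
For $j\in[6M]$, let $I_j$ be the set of indices $i$ with $k_i>0$ such that $P_{i,j}$ is respected by $U$ and has at least $z_i/32$ pairs. By Lemma~\ref{lem:pair}, each $i$ with $k_i>0$ belongs to at least $M$ of the $6M$ sets $I_j$. By averaging, some $j$ satisfies
\[
\sum_{i\in I_j}z_i\ \ge\ \frac16\sum_{i=1}^tz_i\ \ge\ \frac n{12}.
\]
Consider the graph on Line~\ref{line:components} for this $j$ and $I=I_j$. None of its edges is split by $U$, so $U$ respects its components. The sets $Z_i$ are disjoint, so the first coordinates of all its pairs are distinct. Hence at least $\frac1{32}\cdot\frac n{12}=\frac n{384}$ vertices lie in components of size two or more. The number of components is therefore at most $n-\frac n{768}$.
\end{proof}

\section{An Algorithm for Multiobjective Min-Cut}\label{sec:pareto}

We now turn the list of cores into a solution of the multiobjective problem. The Pareto front of the cuts in $\cI$ is the set of minimal elements of $\{\f(U):U\text{ is a cut and }U\in\cI\}$.

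\paretoThm*

\begin{proof}
List the cores by Theorem~\ref{thm:cores} and keep those that belong to $\cI$. Let $U$ be any cut in $\cI$. By Fact~\ref{fact:core-exists}, it contains a core $Y$ with $\f(Y)\le\f(U)$, and $Y\in\cI$ because $\cI$ is hereditary. So the Pareto front consists exactly of the minimal cost vectors of the cores that we kept. These are found by pairwise comparison.

For a hypergraph, take $f_i(U)=c_i(\delta(U))$ and $\cI=2^V$. Each $f_i$ is symmetric and submodular, and can be evaluated by one scan of the hyperedges. The minimum of $\max_if_i(U)$ is attained at a point of the Pareto front.
\end{proof}

The same list answers several other questions.

\begin{corollary}\label{cor:more}
In the setting of Theorem~\ref{thm:pareto}, the following hold.
\begin{enumerate}
\item For any nondecreasing $\Phi:\R^t\to\R\cup\{\infty\}$ given by an oracle, a cut in $\cI$ minimizing $\Phi(\f(U))$ can be found in $n^{O(t)}$ time, if $\cI$ contains a cut. This includes minimizing one objective subject to budgets on the others.
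\item The parametric minimum cut function $\alpha\mapsto\min_U\sum_i\alpha_if_i(U)$, for $\alpha\in\R_{\ge0}^t$, is the minimum of $n^{O(t)}$ linear functions, which can be listed in $n^{O(t)}$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
In both parts the objective is nondecreasing in $\f(U)$, so its minimum is attained on the Pareto front. For budgets, let $\Phi$ be infinite whenever a budget is exceeded.
\end{proof}

Symmetry can also be weakened. A function is \emph{posimodular} if $f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X)$ for all $X,Y$. Symmetric submodular functions and nondecreasing functions are both posimodular.

\begin{corollary}
For $t$ functions on $V$ that are submodular and posimodular, the Pareto front of the nonempty sets in a hereditary family has $n^{O(t)}$ points and can be computed in $n^{O(t)}$ time.
\end{corollary}
\begin{proof}
We use the usual reduction to the symmetric case. Add a new element $\sigma$. For $X\subseteq V$, let $g_i(X)=f_i(X)$ and $g_i(X\cup\{\sigma\})=f_i(V\setminus X)$. Each $g_i$ is symmetric. Its submodular inequality for two sets is the submodular inequality of $f_i$ if both or neither contain $\sigma$. It is the posimodular inequality of $f_i$ if exactly one does. The cuts of $V\cup\{\sigma\}$ that avoid $\sigma$ are the nonempty subsets of $V$. Now apply Theorem~\ref{thm:pareto} with the same hereditary family.
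\end{proof}

\section{Size of the Pareto Front}\label{sec:lower}

The linear dependence of the exponent on $t$ cannot be avoided, even for graphs. Lower bounds of this kind, built from parallel paths, appear in~\cite{BCX23}. We include a short version.

\begin{lemma}
For all $t,\ell\ge2$, there is a graph with $n=(t-1)(\ell-1)+2$ vertices and $t$ nonnegative cost functions whose Pareto front has at least $\ell^{t-1}\ge(n/t)^{t-1}$ points.
\end{lemma}
\begin{proof}
Join two vertices by $t-1$ internally disjoint paths with $\ell$ edges each. The $j$-th edge of path $i$ costs $\ell+j$ in objective $i$, costs $\ell-j$ in objective $t$, and costs nothing in the other objectives.

There are $\ell^{t-1}$ ways to cut exactly one edge of each path. Their cost vectors are distinct and have the same coordinate sum, so they are pairwise incomparable. Each is at most $2\ell$ in the first $t-1$ coordinates.

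The number of edges that a cut takes from a path has the same parity for all paths, and the graph is connected. So any other cut takes at least two edges from some path $i$. It then costs more than $2\ell$ in objective $i$, and cannot dominate any of the vectors above. Finally, $n\le t\ell$.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

We have shown that any fixed number of symmetric submodular functions have polynomially many cores, and that these can be listed deterministically. Multiobjective min-cut in hypergraphs of arbitrary rank is consequently solvable in strongly polynomial time for every fixed $t$, where only randomized quasi-polynomial algorithms were known~\cite{CCZ26}.

Several questions remain. The constant in our exponent is far from the lower bound of Section~\ref{sec:lower}, and it would be good to know whether $n^{t+O(1)}$ is the right number of cores. Our algorithm returns one cut for each point of the Pareto front. It does not bound the number of distinct hyperedge sets $\delta(U)$ that attain the same point. Finally, Lemma~\ref{lem:charge} is stated for bipartitions, and we do not know whether the method extends to multiobjective hypergraph $k$-cut for fixed $k\ge3$.

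\appendix

\section{Gomory--Hu Trees (Proof of Lemma~\ref{lem:gh})}\label{sec:gh}

The argument is the classical one of Gomory and Hu~\cite{GH61}. We use the following consequence of Fact~\ref{fact:uncross} and symmetry.
\begin{itemize}
\item[$(*)$] If $X$ is a minimum $(a,b)$-cut, then any set can be changed inside $X$ only, without increasing its value, so that it does not split $X$.
\end{itemize}

Maintain a partition of $V$ into \emph{bags} and a tree on the bags, starting with the single bag $V$. Each tree edge defines a bipartition of $V$. The invariant is that each edge has two \emph{witnesses} $a$ and $b$, one in each of its end bags, such that the side containing $a$ is a minimum $(a,b)$-cut. When all bags are singletons, this is a Gomory--Hu tree.

Suppose a bag $B$ contains distinct vertices $x$ and $x'$. Removing $B$ from the tree leaves components, whose unions of bags we call $S_1,\ldots,S_d$. These sets are disjoint, they avoid $x$ and $x'$, and each is a minimum cut for some pair. By $(*)$, some minimum $(x,x')$-cut $W$ splits none of them. We find one by contracting each $S_j$ and applying Fact~\ref{fact:sfm}. Replace $B$ by two adjacent bags $B\cap W$ and $B\setminus W$. Attach each component to the bag that lies on its side of $W$. The new edge has witnesses $x$ and $x'$, and the bipartitions of all old edges are unchanged.

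It remains to find witnesses for an old edge incident to $B$. Let $S$ be its side away from $B$, and let $a\in S$ and $b\in B$ be its old witnesses. By symmetry, assume $S\subseteq W$. If $b\in W$, the old witnesses still work. Otherwise, we claim that $S$ is a minimum $(a,x)$-cut, so that $a$ and $x$ are witnesses.

Let $K$ be a minimum $(a,x)$-cut. The set $V\setminus W$ is a minimum $(x',x)$-cut that contains neither $a$ nor $x$. By $(*)$, we may assume that $K$ does not split it. Then $b$ and $x'$ lie on the same side of $K$.
\begin{itemize}
\item If both lie outside $K$, then $K$ splits $\{a,b\}$, so $f(K)\ge\lambda(a,b)=f(S)$.
\item If both lie inside $K$, then $K$ splits $\{x,x'\}$, so $f(K)\ge f(W)$. Since $W$ splits $\{a,b\}$, we also have $f(W)\ge f(S)$.
\end{itemize}
In both cases $f(K)\ge f(S)$. As $S$ contains $a$ but not $x$, the claim follows.

Each step adds one bag, so the construction ends after $n-1$ submodular minimizations.

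\end{document}
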